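\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Du Val singularities and the smoothability of modules of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surfaces on which every module of finite length deforms to a direct sum of residue fields. The Quot schemes of points on an integral surface are all irreducible if and only if each singular point is du Val, a normal crossing of two branches, or a pinch point. Among normal surfaces, this property therefore characterizes du Val singularities. We deduce a classification of the finite local algebras all of whose representations are limits of diagonalizable ones, in terms of four excluded quotients. We also show that the Gorenstein locus of the Hilbert scheme of $138$ points in $\mathbb A^4$ is reducible.
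\end{abstract}

\maketitle

\section{Introduction}
A classical theorem of Motzkin and Taussky \cite{mt} says that any two commuting matrices are a limit of two simultaneously diagonalizable matrices. In geometric terms, every module of finite length on the plane is \defi{smoothable}: it deforms to a direct sum of residue fields of distinct points. Which other varieties $X$ have this property? Equivalently, when is the scheme $\Quot^r_d(X)$ of length $d$ quotients of $\mathcal O_X^{\oplus r}$ irreducible for all $r$ and $d$? In this paper we answer the question for all integral surfaces.

Earlier work covers smooth varieties and curves. Smooth surfaces have the property, while smooth varieties of dimension at least three do not \cite{gerstenhaber,guralnick}. Singular curves were studied by Rego \cite{rego}. For singular surfaces, the results known to us concern the Hilbert scheme, that is, the case $r=1$. The Hilbert schemes of points on a surface with du Val singularities are irreducible \cite{zheng,cggs}, and a point of multiplicity at least five forces some of them to be reducible \cite{gl}. Jelisiejew asks whether every normal singularity which is not du Val forces reducibility \cite[\S2.2]{jelisiejew}.

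We prove that this characterization of du Val singularities is correct for Quot schemes. The proof of irreducibility in \cite{cggs} identifies the reduced Hilbert scheme with a Nakajima quiver variety, and that identification breaks down for $r>1$, even on the plane. We argue instead by bounding the dimension of every component from below.

\subsection{Simple singularities and irreducibility}
Throughout, $k$ is an algebraically closed field of characteristic zero, and points are closed points.

\begin{defn}\label{defn:simple}
A point $p$ of a surface $X$ is \defi{simple} if it is smooth, or if $\widehat{\mathcal O}_{X,p}$ is isomorphic to $k[[x,y,z]]/(x^2+g)$ for one of the following polynomials $g$:
\[
\begin{array}{|c|c|c|c|c||c|c|}\hline
A_n\ (n\geq 1)&D_n\ (n\geq 4)&E_6&E_7&E_8&A_\infty&D_\infty\\ \hline
y^2+z^{n+1}&y^2z+z^{n-1}&y^3+z^4&y^3+yz^3&y^3+z^5&y^2&y^2z\\ \hline
\end{array}
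\]
\end{defn}

\noindent The first five columns are the \defi{du Val} singularities. The last two, the normal crossing and the pinch point, are not normal.

\begin{thm}\label{thm:surfaces}
For an integral quasi-projective surface $X$, the following are equivalent.
\begin{enumerate}
\item Every point of $X$ is simple.
\item $\Quot^r_d(X)$ is irreducible for all $r,d\geq 1$.
\item $\Quot^r_d(X)$ is irreducible for some $r\geq 14$ and some $d\geq 96$.
\end{enumerate}
In particular, a normal surface satisfies \textup{(2)} if and only if its singularities are du Val.
\end{thm}

\begin{remark}
Our examples of nonsmoothable modules are not cyclic, so Theorem~\ref{thm:surfaces} does not decide Jelisiejew's question for $r=1$. We do not claim that $14$ and $96$ are optimal.
\end{remark}

\subsection{Minimal obstructions and commuting matrices}
The reducibility in Theorem~\ref{thm:surfaces} is always witnessed by one of four finite algebras. Given positive integer weights $w=(w_1,\dots,w_n)$, let $B(w;\ell)$ be the quotient of $k[x_1,\dots,x_n]$ by all monomials of weight at least $\ell$. Set
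\[
B_1=B(1,1,1,1;2),\quad B_2=B(1,1,1;3),\quad B_3=B(2,1,1;4),\quad B_4=B(3,2,1;6).
\]
These algebras have dimensions $5$, $10$, $13$ and $16$.

A finite-dimensional module over a finite commutative algebra is given by a tuple of commuting matrices. We call the module, or the tuple, \defi{smoothable} if the tuple is a limit of simultaneously diagonalizable tuples.

\begin{thm}\label{thm:algebras}
For a finite-dimensional commutative local $k$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item Every finite-dimensional $A$-module is smoothable.
\item $A$ is a quotient of the complete local ring of a du Val singularity.
\item None of $B_1,B_2,B_3,B_4$ is a quotient of $A$.
\end{enumerate}
\end{thm}

Nonsmoothable commuting triples exist in every size $d\geq 29$; see \cite{guralnick,ho} and \cite[\S2.1]{jelisiejew}. Theorem~\ref{thm:algebras} gives conditions for smoothability which are independent of the size.

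\begin{example}\label{examples}
Let $(X_1,X_2,X_3)$ be commuting square matrices.
\begin{enumerate}
\item\label{ex:small} \textup{({\bf Small algebras})} If they generate a unital algebra of dimension at most $9$, then the triple is smoothable. This fails with $10$ in place of $9$.
\item\label{ex:relation} \textup{({\bf One quadratic relation})} If $X_1X_2=0$, then the triple is smoothable. There are nonsmoothable triples with $X_1^2=0$.
\end{enumerate}
\end{example}

\subsection{A further result on Hilbert schemes of points}
Our nonsmoothable modules come from a parameter count. A separate, short count bears on another problem in \cite[\S2.1]{jelisiejew}, which asks for the least $d$ such that the Gorenstein locus of the Hilbert scheme of $d$ points in $\mathbb A^4$ is reducible. The upper bound recorded there is $140$, and it comes from Iarrobino's compressed algebras \cite{iarrobino,bb}.

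\begin{prop}\label{prop:gorenstein}
For every $d\geq 138$, the Gorenstein locus of the Hilbert scheme of $d$ points in $\mathbb A^4$ is reducible.
\end{prop}

\subsection{Outline of paper}
In \S\ref{sec:background} we fix notation and state the results that we quote. In \S\ref{sec:simple} we prove two dimension estimates for modules supported at a simple point. In \S\ref{sec:four} we show that the local ring of any other point maps onto one of the $B_i$, and we construct large families of $B_i$-modules. Theorems~\ref{thm:surfaces} and~\ref{thm:algebras} are proved in \S\ref{sec:proofs}. Example~\ref{examples} and Proposition~\ref{prop:gorenstein} are treated in \S\ref{sec:examples}.

\section{Background and Notation}\label{sec:background}

\subsection{Representation schemes}
Let $R$ be a finitely generated commutative $k$-algebra. We write $\Rep_d(R)$ for the affine scheme of algebra homomorphisms $\rho\colon R\to\Mat_d(k)$, and we regard its points as $R$-module structures on $k^d$. The group $\GL_d$ acts by conjugation. For a point $p$ of $\Spec R$, let $\Nil_d(R,p)\subseteq\Rep_d(R)$ be the closed set of modules supported at $p$. Such modules are killed by $\mm_p^d$, so this set depends only on $R/\mm_p^d$.

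Suppose that $R$ is a domain of dimension $n\geq 1$. The modules whose support consists of $d$ distinct points form an open set $\Rep^\circ_d(R)$. It is the image of an open subset of $\GL_d\times(\Spec R)^d$ under a map with $d$-dimensional fibers. Hence it is irreducible, and
\begin{equation}\label{eq:principal}
\dim\Rep^\circ_d(R)=d^2+(n-1)d.
\end{equation}
Its closure is the \defi{principal component}. When $R$ is a polynomial ring, the principal component consists of the smoothable tuples. Smoothability of a tuple depends only on the matrix algebra that it generates, because polynomials in simultaneously diagonalizable matrices are simultaneously diagonalizable.

\begin{lemma}\label{lem:formal}
For $\rho\in\Nil_d(R,p)$, the local dimension $\dim_\rho\Rep_d(R)$ depends only on the completion $\widehat R_p$ and the module $\rho$.
\end{lemma}
\begin{proof}
The complete local ring of $\Rep_d(R)$ at $\rho$ is determined by the lifts $R\to\Mat_d(C)$ of $\rho$ to finite local $k$-algebras $C$. Such a lift sends $\mm_p^d$ into $\Mat_d(\mm_C)$, and so it kills a power of $\mm_p$. Thus the functor of lifts depends only on $\widehat R_p$ and $\rho$.
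\end{proof}

\begin{lemma}\label{lem:glue}
Let $Z_i\subseteq\Rep_{d_i}(R)$, for $1\leq i\leq s$, be irreducible, closed and conjugation invariant, and let $d=\sum d_i$. Let $Z\subseteq\Rep_d(R)$ be the set of modules isomorphic to $\rho_1\oplus\dots\oplus\rho_s$ for some $\rho_i\in Z_i$ with pairwise disjoint supports. If $Z$ is nonempty, then it is irreducible and constructible, and
\[
\dim Z-d^2=\sum_i(\dim Z_i-d_i^2).
\]
\end{lemma}
\begin{proof}
The tuples with disjoint supports form an open set $U\subseteq\prod Z_i$, and $Z$ is the image of $\GL_d\times U$. A point in the fiber over a module consists of a decomposition into summands with disjoint supports, together with a basis of each summand. There are finitely many such decompositions, so every nonempty fiber has dimension $\sum d_i^2$.
\end{proof}

We use two facts about the plane. The variety $\Rep_d(k[u,v])$ is irreducible of dimension $d^2+d$ \cite{mt,gerstenhaber}, and $\Nil_d(k[u,v],0)$ has dimension $d^2-1$ \cite{baranovsky}.

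\subsection{Quot schemes}\label{subsec:quot}
Let $\mathcal U^r_d\subseteq\Rep_d(R)\times(k^d)^r$ be the open set on which the $r$ vectors generate the module. It is a principal $\GL_d$-bundle over $\Quot^r_d(\Spec R)$, namely the bundle of bases of the universal quotient; see \cite[\S3]{js} for the case of a polynomial ring. In particular, $\Quot^r_d(\Spec R)$ is irreducible if and only if $\mathcal U^r_d$ is.

\subsection{Recognizing simple points}\label{subsec:recognize}
Let $\mm$ be the maximal ideal of $k[[x,y,z]]$. We call $f\in\mm$ simple, or du Val, if $k[[x,y,z]]/(f)$ is of the corresponding type in Definition~\ref{defn:simple}. By the splitting lemma, a series of order two can be written as $x^2+g(y,z)$ in suitable coordinates. Such a series is simple in each of the following cases:
\begin{enumerate}
\item[(a)] $g$ has order two;
\item[(b)] $g$ has order three, and its cubic part is not the cube of a linear form;
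\item[(c)] $g$ has order three, its cubic part is a multiple of $y^3$, and at least one of the monomials $z^4$, $yz^3$, $z^5$ occurs in $g$.
\end{enumerate}
This is the standard recognition of the types $A$, $D$ and $E$ \cite[\S I.2.4]{gls}. It also covers nonisolated singularities. Indeed, up to units and coordinate changes, $g$ equals $y^2+h(z)$ in case (a) and $z(y^2+h(z))$ in case (b), and $h=0$ gives $A_\infty$ and $D_\infty$.

\subsection{Preprojective algebras}\label{subsec:preproj}
For each du Val polynomial in Definition~\ref{defn:simple}, the ring $k[x,y,z]/(x^2+g)$ is isomorphic to $k[u,v]^\Gamma$ for a nontrivial finite group $\Gamma\subseteq\operatorname{SL}_2(k)$. Let $L_0,\dots,L_n$ be the irreducible representations of $\Gamma$, with $L_0$ trivial, and put $\delta=(\dim L_i)_i$. Let $Q$ be an orientation of the McKay graph of $\Gamma$. This graph is an extended Dynkin diagram without loops. For $\alpha\in\mathbb Z^{n+1}$, set
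\[
m(\alpha)=\sum_{a\colon i\to j}\alpha_i\alpha_j,\qquad q(\alpha)=\sum_i\alpha_i^2-m(\alpha).
\]
The quadratic form $q$ is positive semidefinite, and its zeros are the multiples of $\delta$. We write $(\ ,\ )$ for the symmetric bilinear form with $(\alpha,\alpha)=2q(\alpha)$.

A module $N$ over the \defi{preprojective algebra} $\Pi$ consists of vector spaces $N_i=e_iN$ and maps $a\colon N_i\to N_j$ and $a^*\colon N_j\to N_i$ for each arrow $a\colon i\to j$, such that
\begin{equation}\label{eq:preproj}
\sum_{a\text{ ending at }i}aa^*-\sum_{a\text{ starting at }i}a^*a=0\qquad\text{for every }i.
\end{equation}
The modules with $N_i=k^{\alpha_i}$ form a closed subset $\Rep(\Pi,\alpha)$ of an affine space of dimension $2m(\alpha)$. We need the following two results.
\begin{enumerate}
\item[(P1)] (Crawley-Boevey--Holland \cite[Thm.\ 0.1 and \S3]{cbh}.) The category of $\Pi$-modules is equivalent to that of $\Gamma$-equivariant $k[u,v]$-modules, and $e_0\Pi e_0\cong k[u,v]^\Gamma$. An equivariant module $\mathcal N$ corresponds to $N_i=\Hom_\Gamma(L_i,\mathcal N)$, with the arrows acting through multiplication by linear forms. In particular $N_0=\mathcal N^\Gamma$.
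\item[(P2)] (Lusztig \cite[Thm.\ 12.3]{lusztig}.) The closed set $\Lambda_\alpha\subseteq\Rep(\Pi,\alpha)$ of modules killed by all sufficiently long paths has dimension $m(\alpha)$.
\end{enumerate}
By the \defi{support} of a $\Pi$-module we mean the support in $\mathbb A^2$ of the corresponding equivariant module. A module in $\Rep(\Pi,\alpha)$ supported at the origin lies in $\Lambda_\alpha$.

\section{Modules supported at a simple point}\label{sec:simple}
The goal of this section is the following pair of estimates. The first says that few modules are supported at a simple point, and the second says that each of them has many deformations.

\begin{prop}\label{prop:estimates}
Let $p$ be a simple point of a surface $\Spec R$, and let $d\geq 1$. Then:
\begin{enumerate}
\item\label{est:upper} $\dim\Nil_d(R,p)\leq d^2$, with strict inequality if $p$ is smooth.
\item\label{est:lower} $\dim_\rho\Rep_d(R)\geq d^2+d$ for every $\rho\in\Nil_d(R,p)$.
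\end{enumerate}
\end{prop}

We first record how the second estimate passes to modules with arbitrary support.

\begin{lemma}\label{lem:components}
Let $U\subseteq\Spec R$ be an open set such that estimate \eqref{est:lower} holds at every point of $U$, in every length. If an irreducible component $Z$ of $\Rep_d(R)$ contains a module supported in $U$, then $\dim Z\geq d^2+d$.
\end{lemma}
\begin{proof}
Being supported in $U$ is an open condition, so $Z$ contains such a module $\rho$ which lies on no other component. Decompose $\rho$ according to its support, with summands $\rho_i$ of length $d_i$. Each $\rho_i$ lies on a component $Z_i$ of $\Rep_{d_i}(R)$ of dimension at least $d_i^2+d_i$. Lemma~\ref{lem:glue} gives an irreducible set through $\rho$ of dimension at least $d^2+d$, and this set lies in $Z$.
\end{proof}

In the next two lemmas, $R=k[u,v]^\Gamma=e_0\Pi e_0$. If $\alpha_0=d$, then $N\mapsto N_0$ defines a morphism
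\[
\pi\colon\Rep(\Pi,\alpha)\longrightarrow\Rep_d(R).
\]
The first lemma is the analogue, for arbitrary modules, of the bound on dimension vectors used for the Hilbert scheme in \cite{cggs}.

\begin{lemma}\label{lem:lift}
For every $R$-module $M$ of length $d$, there is a $\Pi$-module $N$, generated by $N_0$, such that $N_0\cong M$ and $\dim N_i\leq d\delta_i$ for all $i$. If $M$ is supported at the singular point, then $N$ is supported at the origin.
\end{lemma}
\begin{proof}
The module $N'=\Pi e_0\otimes_RM$ corresponds to $k[u,v]\otimes_RM$. It is therefore finite-dimensional, and it is supported at the origin if $M$ is supported at the singular point. It is generated by $N'_0=M$. Let $N$ be the quotient of $N'$ by its largest submodule killed by $e_0$. Then $N_0=M$, and no nonzero submodule or quotient of $N$ is killed by $e_0$. Put $\alpha_i=\dim N_i$.

Fix $i\neq 0$. Relation \eqref{eq:preproj} gives a complex
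\[
N_i\longrightarrow\bigoplus_jN_j\longrightarrow N_i,
\]
with one middle summand for each edge joining $i$ to a vertex $j$. The kernel of the first map is a submodule of $N$ concentrated at $i$, and the cokernel of the second is a quotient of $N$ concentrated at $i$. Both vanish, so $2\alpha_i\leq\sum_j\alpha_j$. In other words, $(\alpha,\varepsilon_i)\leq 0$, where $\varepsilon_i$ is the $i$-th coordinate vector.

Write $\alpha-d\delta=\beta-\gamma$, where $\beta$ and $\gamma$ are nonnegative and have disjoint supports. Then $(\beta,\gamma)\leq 0$. Since $\alpha_0=d$ and $\delta_0=1$, we have $\beta_0=0$, and hence $(\beta,\alpha)\leq 0$. As $(\beta,\delta)=0$, we obtain
\[
2q(\beta)=(\beta,\alpha)+(\beta,\gamma)\leq 0.
\]
Thus $\beta$ is a multiple of $\delta$ with $\beta_0=0$. So $\beta=0$, as required.
\end{proof}

\begin{lemma}\label{lem:move}
The modules whose support avoids the origin are dense in $\Rep(\Pi,d\delta)$.
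\end{lemma}
\begin{proof}
Let $N\in\Rep(\Pi,d\delta)$, and write $N\cong N'\oplus N''$, where $N'$ is supported at the origin and $N''$ away from it. The group $\Gamma$ acts freely on $\mathbb A^2\setminus\{0\}$, so the representation of $\Gamma$ underlying $N''$ is a multiple of the regular representation. Hence $N'$ has dimension vector $\alpha=c\delta$ for some $c\geq 0$. We show by induction on $c$ that $N$ lies in the closure in question. The case $c=0$ is clear.

Let $c>0$. Since $q(\alpha)=0$, the relations \eqref{eq:preproj} amount to $\sum\alpha_i^2=m(\alpha)$ scalar equations. One of these is redundant, because the traces of the left-hand sides add up to zero identically. So every component of $\Rep(\Pi,\alpha)$ has dimension at least
\[
2m(\alpha)-(m(\alpha)-1)=m(\alpha)+1.
\]
By (P2), no component is contained in $\Lambda_\alpha$. Thus $N'$ is a limit of modules which are not supported at the origin alone. Adding $N''$ exhibits $N$ as a limit of modules with a smaller value of $c$.
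\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimates}]
By Lemma~\ref{lem:formal}, we may replace $R$ by any finitely generated algebra with the same completion. For a smooth point we take $k[u,v]$, and both estimates were quoted in \S\ref{sec:background}.

Suppose that $p$ is du Val, and take $R=k[u,v]^\Gamma$. Let $\Lambda^\circ_\alpha\subseteq\Lambda_\alpha$ be the open set of modules generated by $N_0$. By Lemma~\ref{lem:lift}, $\Nil_d(R,p)$ is covered by finitely many sets $\pi(\Lambda^\circ_\alpha)$ with $\alpha_0=d$. The group $\prod_{i\neq 0}\GL_{\alpha_i}$ preserves the fibers of $\pi$. It acts freely on $\Lambda^\circ_\alpha$, because an automorphism of $N$ which is the identity on the generating space $N_0$ is the identity. Hence (P2) gives
\[
\dim\pi(\Lambda^\circ_\alpha)\leq m(\alpha)-\sum_{i\neq 0}\alpha_i^2=d^2-q(\alpha)\leq d^2.
\]
This proves \eqref{est:upper}.

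For \eqref{est:lower}, lift $\rho$ to a $\Pi$-module as in Lemma~\ref{lem:lift}. Add one-dimensional modules concentrated at vertices $i\neq 0$ until the dimension vector is $d\delta$. This does not change $N_0$, so $\rho\in\pi(\Rep(\Pi,d\delta))$. By Lemma~\ref{lem:move}, $\rho$ is a limit of modules supported in the smooth locus of $\Spec R$. Some component through $\rho$ therefore contains such a module. By Lemma~\ref{lem:components} and the smooth case, this component has dimension at least $d^2+d$.

Finally, suppose that $p$ has type $A_\infty$ or $D_\infty$. Let $f$ be $x^2+y^2$ or $x^2+y^2z$ accordingly, choose $b\geq\max(d,3)$, and set
\[
R_t=k[x,y,z]/(f+tz^b)\qquad(t\in k).
\]
We may take $R=R_0$. For $t\neq 0$, the origin of $\Spec R_t$ is du Val, of type $A_{b-1}$ or $D_{b+1}$. The monomial $z^b$ kills every module of length $d$ supported at the origin, so $\Nil_d(R_t,0)$ does not depend on $t$. This gives \eqref{est:upper}.

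The schemes $\Rep_d(R_t)$ are the fibers of a morphism of finite type to $\mathbb A^1$, and each $\rho\in\Nil_d(R_0,0)$ defines a section of this morphism. The local dimension of the fiber is an upper semicontinuous function on the source \cite[13.1.3]{ega}. Along our section it is at least $d^2+d$ for $t\neq 0$, and hence also for $t=0$.
\end{proof}

\section{The four excluded quotients}\label{sec:four}
We now turn to points which are not simple. The weights defining $B_2$, $B_3$ and $B_4$ come from Reid's characterization of du Val equations \cite{reid}. We need a version of that characterization for ideals, in which one coordinate system works for all elements at once.

\begin{lemma}\label{lem:dichotomy}
Let $I\subseteq\mm\subseteq k[[x,y,z]]$ be an ideal.
\begin{enumerate}
\item\label{dich:1} If $I$ contains no simple element, then $k[[x,y,z]]/I$ maps onto $B_2$, $B_3$ or $B_4$.
\item\label{dich:2} If $I$ contains a simple element and a power of $\mm$, then it contains a du Val element.
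\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{dich:1} Elements of order one are simple, so $I\subseteq\mm^2$. If $I\subseteq\mm^3$, we obtain $B_2$. Assume otherwise. By criterion (a) of \S\ref{subsec:recognize}, the quadratic parts of the elements of $I$ form a nonzero linear space of quadrics of rank at most one. We may therefore assume that this space is spanned by $x^2$.

Let $f\in I$ have quadratic part $x^2$. After a change of the coordinate $x$ alone, $f$ becomes $x^2+g(y,z)$. Here $g$ is the value of $f$ at the solution $x=\xi(y,z)$ of $\partial f/\partial x=0$, and $g$ has order at least three. Choose $f$ so that the order of $g$ is least, and use coordinates in which $f=x^2+g$. Then $I=kf+(I\cap\mm^3)$.

Write an element $h\in I\cap\mm^3$ as
\[
h=h_0(y,z)+xh_1(y,z)+x^2h_2(x,y,z),
\]
where $h_0$, $h_1$ and $h_2$ have orders at least $3$, $2$ and $1$. For $t\in k$, solving $\partial(f+th)/\partial x=0$ and substituting shows that $f+th$ is equivalent to $x^2+g_t$, with
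\begin{equation}\label{eq:gt}
g_t=g+th_0-\tfrac14t^2u_th_1^2,\qquad u_t\in k[[y,z]],\quad u_t(0)=1.
\end{equation}

Suppose that $g$ has order at least four. By the choice of $f$, so does $g_1$, and hence so does $h_0$. For the weights $(2,1,1)$, all monomials of $f$ and of $h$ then have weight at least four. We obtain $B_3$.

Suppose that $g$ has order three. By criterion (b), we may assume that its cubic part is $y^3$. The cubic part of $g+th_0$ is a cube for every $t$, again by (b). The twisted cubic contains no line, so the cubic part of $h_0$ is a multiple of $y^3$. By criterion (c), none of $z^4$, $yz^3$, $z^5$ occurs in $g$, or in $g_t$ for general $t$.

Let $\lambda$ be the coefficient of $z^4$ in $h_0$, and let $\mu$ be the coefficient of $z^2$ in $h_1$. By \eqref{eq:gt}, the coefficient of $z^4$ in $g_t$ is $t\lambda-t^2\mu^2/4$. Thus $\lambda=\mu=0$. Now give $x,y,z$ the weights $(3,2,1)$. All monomials of $h_1$ have weight at least three, so the last term of \eqref{eq:gt} involves neither $yz^3$ nor $z^5$. These two monomials are therefore absent from $h_0$. The monomials in $y,z$ of degree at least three and weight less than six are
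\[
z^3,\quad yz^2,\quad y^2z,\quad z^4,\quad yz^3,\quad z^5,
\]
and none of them occurs in $g$ or $h_0$. So all monomials of $f$ and of $h$ have weight at least six. We obtain $B_4$.

\eqref{dich:2} If the simple element is not du Val, then in suitable coordinates $I$ contains $x$, or $x^2+y^2$, or $x^2+y^2z$. For large $b$, it then contains $xy+z^b$, or $x^2+y^2+z^b$, or $x^2+y^2z+z^b$.
\end{proof}

Next we count modules over $B(w;\ell)$. Counting block triangular commuting matrices is the method of \cite{guralnick,ho}, and the following proposition is a weighted form of it. For a finite sequence $h=(h_0,h_1,\dots)$ of nonnegative integers, set
\[
c_j=\sum_ih_ih_{i+j},\qquad E_i=\sum_{j\geq i}c_j,\qquad
\chi_w(h)=-E_0+\sum_iE_{w_i}-\sum_{i<j}E_{w_i+w_j}.
\]

\begin{prop}\label{prop:count}
Let $M$ be a graded module over $B=B(w;\ell)$, generated in degree zero, with Hilbert function $h$ and length $d$. Then $\Rep_d(B)$ contains an irreducible, closed, conjugation invariant set of dimension at least $d^2+\chi_w(h)$, whose general member is generated by $h_0$ elements.
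\end{prop}
\begin{proof}
Identify $M$ with $V=k^d$, and put $F^j=M_{\geq j}$. Then $F^0=V$ and $F^\ell=0$. The space
\[
\mathfrak p_i=\{\phi\in\Mat_d(k):\phi(F^j)\subseteq F^{j+i}\text{ for all }j\}
\]
has dimension $E_i$. Let $Y\subseteq\prod_i\mathfrak p_{w_i}$ be the set of commuting tuples. The commutator of the $i$-th and $j$-th matrices lies in $\mathfrak p_{w_i+w_j}$. By Krull's theorem, every component of $Y$ has dimension at least
\[
\sum_iE_{w_i}-\sum_{i<j}E_{w_i+w_j}=\chi_w(h)+E_0.
\]

Let $J_j\subseteq k[x_1,\dots,x_n]$ be the ideal spanned by the monomials of weight at least $j$. Every point of $Y$ satisfies $J_jV\subseteq F^j$. Taking $j=\ell$ shows that $Y\subseteq\Rep_d(B)$. The points with $J_jV=F^j$ for all $j$ form an open subset of $Y$. This subset contains $M$, because $M$ is generated in degree zero. Let $Y_1$ be one of its irreducible components.

Consider the conjugation map $\GL_d\times Y_1\to\Rep_d(B)$. For a point of $Y_1$, the flag $F^\bullet$ is determined by the module structure. Hence a matrix which conjugates one point of $Y_1$ to another lies in $\mathfrak p_0$, and the fibers of the map have dimension at most $E_0$. The closure of the image has dimension at least $d^2+\chi_w(h)$. The modules in the image satisfy $\dim V/J_1V=h_0$, so they are generated by $h_0$ elements.
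\end{proof}

\begin{cor}\label{cor:large}
For each $i\in\{1,2,3,4\}$ there is an integer $d_i$, with $2\leq d_i\leq 96$, such that:
\begin{enumerate}
\item\label{large:1} $\Rep_{d_i}(B_i)$ contains an irreducible, closed, conjugation invariant set of dimension at least $d_i^2+d_i$, whose general member is generated by $14$ elements.
\item\label{large:2} $\dim\Rep_d(B_i)\geq d^2+d^2/96$ whenever $d_i$ divides $d$.
\end{enumerate}
\end{cor}
\begin{proof}
Call the last two variables $y$ and $z$, and let $C_{a,b}=k[y,z]/(y^a,z^b)$, with all other variables acting as zero. Apply Proposition~\ref{prop:count} to the modules below. Each is generated in degree zero and vanishes in degrees at least $\ell$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
&w&M&h&d_i\\ \hline
B_1&(1,1,1,1)&C_{1,2}^{\oplus 2}&(2,2)&4\\ \hline
B_2&(1,1,1)&C_{2,2}^{\oplus 3}\oplus C_{1,3}&(4,7,4)&15\\ \hline
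B_3&(2,1,1)&C_{2,3}^{\oplus 5}\oplus C_{1,4}&(6,11,11,6)&34\\ \hline
B_4&(3,2,1)&C_{2,4}^{\oplus 6}\oplus C_{1,6}^{\oplus 8}&(14,14,20,20,14,14)&96\\ \hline
\end{array}
\]
The corresponding values of $\chi_w(h)$ are
\begin{align*}
-c_0+3c_1&=-8+12=4,\\
-c_0+2c_1-c_2&=-81+112-16=15,\\
-c_0+c_1+c_2-c_3&=-314+253+132-36=35,\\
-c_0+c_2+c_3-c_5&=-1584+1120+756-196=96.
\end{align*}
In each case $\chi_w(h)\geq d_i$ and $h_0\leq 14$, which proves \eqref{large:1}. For \eqref{large:2}, write $d=sd_i$ and use $M^{\oplus s}$. We have $\chi_w(sh)=s^2\chi_w(h)\geq d^2/d_i\geq d^2/96$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:surfaces} and~\ref{thm:algebras}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
(1)$\Rightarrow$(2). Let $U=\Spec R$ be a nonempty affine open subset of $X$. We first show that $\Rep_d(R)$ is irreducible. By Proposition~\ref{prop:estimates}\eqref{est:lower} and Lemma~\ref{lem:components}, each of its components has dimension at least $d^2+d$.

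Let $P_e\subseteq\Rep_e(R)$ be the closed set of modules supported at a single point. The support defines a morphism $P_e\to U$, given by $\rho\mapsto\frac1e\operatorname{tr}\rho$, whose fibers are the sets $\Nil_e(R,p)$. By Proposition~\ref{prop:estimates}\eqref{est:upper}, these fibers have dimension at most $e^2-1$ over the smooth locus, and at most $e^2$ over the singular locus. The singular locus has dimension at most one, so
\[
\dim P_e\leq e^2+1.
\]
Apply Lemma~\ref{lem:glue} to the irreducible components of the sets $P_e$. It shows that the modules of length $d$ supported at exactly $s$ points form a set of dimension at most $d^2+s$. Hence the complement of $\Rep^\circ_d(R)$ has dimension less than $d^2+d$, and it contains no component of $\Rep_d(R)$. So $\Rep_d(R)$ is irreducible.

By \S\ref{subsec:quot}, $\Quot^r_d(U)$ is irreducible. Every finite subset of $X$ lies in an affine open set, so the open sets $\Quot^r_d(U)$ cover $\Quot^r_d(X)$. Any two of them meet, because $X$ is irreducible. This proves (2).

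The implication (2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Suppose that $p\in X$ is not simple. We claim that $\widehat{\mathcal O}_{X,p}$ maps onto some $B_i$. If the embedding dimension is at least four, it maps onto $B_1$. Otherwise $\widehat{\mathcal O}_{X,p}=k[[x,y,z]]/I$. This ring is reduced and equidimensional of dimension two, so $I=(f)$ is principal, and $f$ has order at least two. A simple element has order at most two, so a simple element of $I$ would generate $I$. Hence there is none, and the claim follows from Lemma~\ref{lem:dichotomy}\eqref{dich:1}.

Let $U=\Spec R$ be an affine neighborhood of $p$. Since $B_i$ is finite, $R$ also maps onto $B_i$. Corollary~\ref{cor:large}\eqref{large:1} gives a set $Z_1\subseteq\Nil_{d_i}(R,p)$ of dimension at least $d_i^2+d_i$. Let $r\geq 14$ and $d\geq 96$. Apply Lemma~\ref{lem:glue} to $Z_1$ and to $d-d_i$ copies of $\Rep_1(R)=U$. We obtain an irreducible set $Z\subseteq\Rep_d(R)$ with
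\[
\dim Z\geq d^2+d_i+(d-d_i)=d^2+d.
\]
The set $Z$ misses $\Rep^\circ_d(R)$, so by \eqref{eq:principal} it is not contained in the principal component. A general member of $Z$ thus lies outside the principal component, and it is generated by $r$ elements by the Chinese remainder theorem. Therefore the preimage of $\Rep^\circ_d(R)$ is a nonempty open subset of $\mathcal U^r_d$ which is not dense. So $\Quot^r_d(U)$ is reducible, and hence so is $\Quot^r_d(X)$.
\end{proof}

\begin{remark}
The proof gives a gap in the growth of $\dim\Rep_d(R)$ for a finitely generated domain $R$ of dimension two. Either this dimension equals $d^2+d$ for all $d$, or, by Corollary~\ref{cor:large}\eqref{large:2}, it is at least $\frac{97}{96}d^2$ for infinitely many $d$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
(2)$\Rightarrow$(1). The algebra $A$ is a quotient of $R=k[x,y,z]/(x^2+g)$ for a du Val polynomial $g$ from Definition~\ref{defn:simple}. We have just shown that $\Rep_d(R)$ is irreducible. So the triple defining any $A$-module of length $d$ is a limit of triples in $\Rep^\circ_d(R)$, and those are simultaneously diagonalizable.

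(1)$\Rightarrow$(3). Suppose that $A$ maps onto $B_i$. The algebra $B_i$ has $n\leq 4$ generators, and by \eqref{eq:principal} the smoothable $n$-tuples of $d\times d$ matrices form a variety of dimension at most $d^2+3d$. By Corollary~\ref{cor:large}\eqref{large:2}, $\Rep_d(B_i)$ has larger dimension when $d$ is a large multiple of $d_i$. Hence some $B_i$-module is not smoothable, and it is also an $A$-module.

(3)$\Rightarrow$(2). Since $A$ does not map onto $B_1$, we can write $A=k[[x,y,z]]/I$, where $I$ contains a power of $\mm$. By the two parts of Lemma~\ref{lem:dichotomy}, $I$ contains a du Val element.
\end{proof}

\section{Examples and Proof of Proposition~\ref{prop:gorenstein}}\label{sec:examples}
A direct sum of smoothable triples is smoothable. To prove that a triple is smoothable, it therefore suffices to apply Theorem~\ref{thm:algebras} to each local factor of the algebra that it generates.

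\begin{proof}[Example~\ref{examples} part~\eqref{ex:small}]
Each local factor has embedding dimension at most three, so it does not map onto $B_1$. It has dimension at most $9$, so it does not map onto $B_2$, $B_3$ or $B_4$. On the other hand, $B_2$ has dimension $10$ and has nonsmoothable modules.
\end{proof}

\begin{proof}[Example~\ref{examples} part~\eqref{ex:relation}]
At each point of its zero set, the polynomial $xy$ either has order one or has type $A_\infty$. By Lemma~\ref{lem:dichotomy}\eqref{dich:2}, every local factor is a quotient of a du Val singularity. On the other hand, $x^2=0$ in $B_3$, and $B_3$ has nonsmoothable modules.
\end{proof}

For Proposition~\ref{prop:gorenstein} we count dual generators, as in \cite{iarrobino}. The algebras of length $140$ mentioned in the introduction have general dual generators of degree nine. We impose one quartic relation on them.

Let $S=k[x_1,\dots,x_4]$ act by differentiation on a second polynomial ring $T$ in four variables, and let $\mathfrak n=(x_1,\dots,x_4)$. By Macaulay duality, each nonzero $F\in T$ defines a finite local Gorenstein algebra $S/\Ann(F)$. The polynomials killed by $\Ann(F)$ form a vector space whose dimension is the length of this algebra.

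\begin{proof}[Proof of Proposition~\ref{prop:gorenstein}]
For a nonzero quartic form $f\in S_4$, let $J=(f)+\mathfrak n^5$. This ideal has colength $\binom84-1=69$. Its square is $J^2=kf^2\oplus fS_5\oplus\mathfrak n^{10}$, which has colength
\[
\binom{13}{4}-1-56=658.
\]
The pairs $([f],F)$ with $J^2\cdot F=0$ thus form a vector bundle $W$ over $\mathbb P(S_4)=\mathbb P^{34}$, and $\dim W=692$.

We claim that the projection $([f],F)\mapsto F$ is generically finite onto its image. Take $F=\lambda_1^9+\dots+\lambda_{34}^9$ for general linear forms $\lambda_j$. Then $J^2\cdot F=0$ if and only if $f\cdot F=0$. The forms $\lambda_j^5$ are linearly independent, so this holds if and only if $f$ vanishes at the $34$ corresponding points of $\mathbb P^3$. As $\dim S_4=35$, there is exactly one such $[f]$. Since $W$ is irreducible, the claim follows. So the polynomials $F$ that occur form an irreducible set of dimension $692$.

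For nonzero $F$ in this set, let $A=S/\Ann(F)$ and $\mathfrak a=JA$. Then $\mathfrak a^2=0$, so $\mathfrak a\subseteq(0:\mathfrak a)$. Gorenstein duality gives $\dim(0:\mathfrak a)=\dim A/\mathfrak a\leq 69$. Hence $\dim A\leq 138$.

Let $n\leq 138$ be the length of $A$ for general $F$. On a dense open set, $F\mapsto\Ann(F)$ is a morphism to the Hilbert scheme of $n$ points, with fibers of dimension at most $n$. Its image consists of schemes supported at the origin. Translating these schemes and adding $d-n$ reduced points gives a family of Gorenstein subschemes of length $d$ whose dimension is at least
\[
(692-n)+4+4(d-n)=4d+696-5n\geq 4d+6.
\]
The reduced subschemes form a nonempty open subset of the Gorenstein locus, of dimension $4d$. This subset is therefore not dense, and the Gorenstein locus is reducible.
\end{proof}

\end{document}
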